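\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pa}{\partial}

\title{Schr\"odinger solutions of higher spin gravity\\ for every dynamical exponent and every $D\geq4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact on-shell solutions of the Vasiliev theory whose metric is the Schr\"odinger metric, for every real dynamical exponent $z$ and in every dimension $D\geq4$. They are given in closed form and contain only spins up to five. They preserve the Galilean group together with the anisotropic dilatation, which for $z\neq1,2$ is the whole isometry algebra. For $z=2$ we show that the special conformal symmetry cannot be added as a symmetry of the master fields when the scalar vanishes. We also find exact solutions of the linearised scalar equation on these backgrounds and match them with singlets of Galilean invariant free field theories.
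\end{abstract}

\section{Introduction}

The Vasiliev theories \cite{V92,V03} are conjectured to be dual to vector models \cite{SS,KP}. Both sides of this duality are weakly coupled, so it is a good setting in which to ask how far holography extends beyond AdS. For non-relativistic systems the standard background is the Schr\"odinger spacetime \cite{Son,BM}
\begin{equation}\label{sch}
\dd s^2=-\frac{\dd t^2}{r^{2z}}+\frac{2\,\dd t\,\dd\xi+\dd x^i\dd x^i+\dd r^2}{r^2}\,,\qquad i=1,\dots,D-3\,.
\end{equation}
For $z\neq1,2$ its isometries are the translations, rotations and Galilean boosts, which we call the Galilean group, and one dilatation. At $z=2$ a special conformal transformation completes them to the Schr\"odinger group \cite{BHR}.

In $D=3$, the metric \eqref{sch} was obtained from higher spin Chern-Simons connections in \cite{GGR}. Lei and Ross \cite{LR} found that the $z=2$ solution has a metric like description, while the solution with fractional $z$ that they examined has a degenerate frame. The step to $D>3$ was taken by Lei and Peng \cite{LP}, whose framework we use. They added a spin-$s$ field along $\dd t$ to the AdS$_4$ connection and obtained integer exponents $z=s-1$, working out $z=2$ and reporting $z=3$. Their spin-3 field preserves at most four isometries, and never the boost and the dilatation together. Their solutions in higher dimension remained off shell. They also asked for a solution with the full Schr\"odinger symmetry. More recent symmetry breaking vacua \cite{DK,Fal} keep the AdS metric and the boundary Poincar\'e group.

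In this paper we remove the restrictions on $z$ and $D$ and enlarge the symmetry. Our results are as follows.
\begin{enumerate}
\item For every $D\geq4$ and every real $z$, the connection \eqref{main} with the profile \eqref{bchoice} is a real, exact, on-shell solution whose metric is \eqref{sch}. It is invariant under the Galilean group \emph{and} the dilatation, and so are its metric like fields of all spins. For generic values of a free parameter its frame is non-degenerate in the sense of \cite{LR}.
\item This symmetry is maximal. For $z\neq1,2$ the metric has no further isometry. For $z=2$, any solution with vanishing scalar that is invariant under the Schr\"odinger group, up to local Lorentz transformations, has the AdS metric.
\item The linearised scalar equation on these backgrounds has the exact solutions \eqref{scalar}. The same formula covers the backgrounds of \cite{LP}.
\end{enumerate}
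The construction has two steps. We first replace the boundary translations $P_a$ by commuting generators that contain a spin-3 part, which leaves the metric AdS. We then act with a spin-3 gauge transformation whose parameter has an arbitrary radial profile. Neither step alone changes the geometry, but their cross term produces $g_{tt}$, with any profile and either sign.

Section 2 reviews vacuum solutions and their metric like fields. Section 3 contains the new solutions and section 4 the obstruction at $z=2$. The scalar and the dual field theories are treated in section 5, and we conclude in section 6. Two algebraic computations are given in the appendices.

\section{Review of vacuum solutions}

\subsection{Higher spin algebra}

We set $d=D-1\geq3$ and $\nu=(d-2)/2$. The space $\mathbb R^{d,2}$ is spanned by the boundary directions $e_a$, $a=(t,\xi,i)$, with $\dd x\cdot\dd x=2\,\dd t\,\dd\xi+\dd x^i\dd x^i$, and by two further orthogonal vectors with $R^2=1$ and $V^2=-1$. The generator $T(v,v')=v^Iv'^JT_{IJ}$ of $so(d,2)$ maps a vector $y$ to $(v'\cdot y)v-(v\cdot y)v'$. We omit the star in products and write $a\circ b=\frac12(ab+ba)$.

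The on-shell higher spin algebra $\cA$ is the quotient of the enveloping algebra by
\begin{equation}\label{ideal}
T_{[IJ}T_{KL]}=0\,,\qquad T_{IK}\circ T_J{}^K=\nu\,\eta_{IJ}\,.
\end{equation}
We use the following standard facts \cite{BCIV,JM}. The algebra contains each two-row representation $[s-1,s-1]$, $s\geq1$, once, and this is its spin-$s$ part. A product of $m$ generators has spin at most $m+1$. The projection $\Tr$ on the unit is a non-degenerate trace. For $d=3$, $\cA$ is the algebra of even polynomials in the spinors $y,\bar y$. Real connections obey $W^\dagger=-W$, where $T_{IJ}^\dagger=-T_{IJ}$.

The Lorentz algebra is the stabiliser of $V$, with indices $A=(a,R)$, and the AdS translations are $p_A=T(e_A,V)$. The spin-$s$ part splits into Lorentz tensors $[s-1,j]$ with $0\leq j\leq s-1$, where $j=0$ is the frame field. The automorphism $\pi:V\to-V$ acts on them as $(-1)^{s-1-j}$. The anti-automorphism $T\to-T$ acts as $(-1)^{s-1}$. Their composition is an anti-automorphism $\iota=(-1)^j$.

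We work in the conformal basis
\begin{equation}
P_a=T(e_a,V-R)\,,\qquad K_a=T(e_a,V+R)\,,\qquad \cD=p_R\,,
\end{equation}
in which $p_a=\frac12(P_a+K_a)$ and
\begin{equation}
[\cD,P_a]=P_a\,,\qquad[\cD,K_a]=-K_a\,,\qquad[P_a,K_b]=2\eta_{ab}\cD+2T_{ab}\,.
\end{equation}
We write $P_v=v^aP_a$, and similarly $K_v$ and $p_v$. The Galilean generators are $H=P_t$, $M=P_\xi$, $P_i$, $T_{ij}$ and the commuting boosts $G_i=T(e_\xi,e_i)$, with
\begin{equation}\label{gal}
[G_i,P_j]=\delta_{ij}M\,,\qquad[G_i,H]=-P_i\,,\qquad[G_i,M]=0\,.
\end{equation}
The spin-3 element
\begin{equation}\label{X}
X=G_iG_i=MK_\xi
\end{equation}
will be important. The second equality is the $\xi\xi$ component of \eqref{ideal}. This element commutes with $\cD$, $M$, $G_i$ and $T_{ij}$.

A vacuum of the Vasiliev equations has $B=0$, the AdS value of $S$, and a $Z$-independent connection. In both the spinorial and the vectorial formulation the only remaining equation is \cite{V92,V03,BCIV}
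\begin{equation}\label{flat}
\dd W+W\wedge W=0\,.
\end{equation}
As $W$ takes values in $\cA$, the $sp(2)$ ideal of the vectorial formulation has already been factored out, so the solution is on shell. The AdS vacuum is $W_{\rm AdS}=(P_a\dd x^a+\cD\,\dd r)/r$.

\subsection{Metric like fields and symmetries}\label{sec:defs}

Following \cite{CFPT,LP}, we define the metric and the higher spin fields from a generalised vielbein $E=\Pi W$ by
\begin{equation}\label{metricdef}
g=\langle E,E\rangle\,,\qquad\Phi_s=\Tr E^s\,,\qquad\langle a,b\rangle=\frac{\Tr ab}{\Tr\cD^2}\,,
\end{equation}
with symmetrised products of one-forms. The normalisation gives $\langle p_A,p_B\rangle=\eta_{AB}$.

In \cite{LP}, $\Pi$ is the projector on $j=0$. A second natural choice is the projector $\frac12(1+\iota)$ on even $j$. The components with odd $j$ form a Lie algebra $\mathfrak k$, the fixed set of the Lie automorphism $-\iota$. With the second choice $\delta E=[E,\Lambda]$ for $\Lambda\in\mathfrak k$, so \eqref{metricdef} is exactly invariant under $\mathfrak k$, as in three dimensions. Our statements on the metric hold for both choices.

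We call a vector field a \emph{symmetry} if its flow preserves the master fields up to a local Lorentz transformation. Since $\Pi$ and $\Tr$ are Lorentz covariant, a symmetry is a Killing vector of $g$ and of every $\Phi_s$. It is therefore also a symmetry in the sense of \cite{LP}.

It is useful to grade everything by its \emph{weight} under the boost in the $(t,\xi)$ plane. Thus $M$, $G_i$ and $\dd t$ have weight $1$, $H$ and $\dd\xi$ have weight $-1$, $X$ has weight $2$, and $W_{\rm AdS}$ has weight $0$. Both $\Pi$ and $\Tr$ respect the grading. The only Galilean invariant quadratic forms are, up to functions of $r$,
\begin{equation}\label{forms}
\dd x\cdot\dd x\,,\ \dd r^2\quad(\text{weight }0)\,,\qquad\dd t\,\dd r\quad(\text{weight }1)\,,\qquad\dd t^2\quad(\text{weight }2)\,.
\end{equation}
Hence, in a Galilean invariant connection with no negative weights, terms of weight above two do not affect the metric.

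\subsection{Higher spin fields along $\dd t$}

In this notation the solutions of \cite{LP} are $W_{\rm AdS}+N\dd t$, with $N$ a polynomial of degree $s-1$ in $P_a/r$. Boost invariance forces $N\propto(M/r)^{s-1}$. Then $N\dd t$ has weight $s\geq3$, and the metric is exactly AdS. This ansatz therefore cannot combine the metric \eqref{sch} with Galilean symmetry.

This conclusion disagrees with case (a) of \cite{LP}, so we check it in their variables. The frame components in their eq.~(3.17) form a symmetric rank four spinor with components $(a_0,\dots,a_4)\propto(-\frac32C_3,C_5,C_4,C_2,-\frac32C_1)$. Its contribution to $g_{tt}$ is proportional to the full contraction
\begin{equation}
a_0a_4-4a_1a_3+3a_2^2\ \propto\ 9C_1C_3-16C_2C_5+12C_4^2\,.
\end{equation}
In case (a) one has $a_k\propto(-1)^k$, and this vanishes. The different combination in their eq.~(3.25) results if the tensor components are read as coefficients of monomials. Nothing below depends on this remark.

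\section{Solutions with Schr\"odinger isometry}

\subsection{General solution}

For a real constant $\kappa$ we define
\begin{equation}\label{Q}
Q_a=P_a+i\kappa\,P_a\circ\cD=P_a\,h(\cD)\,,\qquad h(\cD)=1+i\kappa\big(\cD+\tfrac12\big)\,.
\end{equation}
These generators are anti-Hermitian, form a boundary Lorentz vector, and obey $[\cD,Q_a]=Q_a$. They commute with each other, because
\begin{equation}
Q_aQ_b=P_aP_b\,h(\cD+1)\,h(\cD)
\end{equation}
is symmetric in $a$ and $b$.

Let $k_a(q)$ be real polynomials in a $d$-vector $q$, and set
\begin{equation}\label{Wprime}
W'=-i\,k_a(iQ/r)\,\dd x^a+\cD\,\frac{\dd r}{r}\,.
\end{equation}
The components along $\dd x^a$ commute, and each is annihilated by $r\pa_r+\ad\cD$. These two statements are the $\dd x\wedge\dd x$ and $\dd r\wedge\dd x$ components of \eqref{flat}, so $W'$ is flat. The radial dependence is that of the conformal foliation of \cite{V12}. We take
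\begin{equation}\label{k}
k_a(q)=u(q_\xi)\,q_a+\delta_a^t\,\mu(q_\xi)\,,\qquad u=1+u_1q_\xi+u_2q_\xi^2+\dots\,,\qquad\mu=O(q_\xi^2)\,.
\end{equation}

We now apply the gauge transformation $e^{ib(r)X}$, with $b$ any real function:
\begin{equation}\label{general}
W=e^{-ib\ad X}\,W'+iX\,\dd b\,.
\end{equation}
The exponential terminates. Indeed, \eqref{gal} gives
\begin{equation}
[X,P_i]=2G_iM\,,\qquad[X,H]=-2\,G_i\circ P_i\,,\qquad[X,[X,H]]=-4XM\,,
\end{equation}
and $X$ commutes with $G_i$, $M$ and $\cD$. Thus $W$ is a real flat connection with finitely many spins. The basic case $u=1$, $\mu=0$ reads
\begin{equation}\label{main}
\begin{split}
W={}&\frac1r\Big[M\dd\xi+(P_i-2ib\,G_iM)\,\dd x^i+(H+2ib\,G_i\circ P_i+2b^2XM)\,\dd t\Big]h(\cD)\\
&+\cD\,\frac{\dd r}{r}+iX\,\dd b\,.
\end{split}
\end{equation}
It has degree four in the generators, so it contains no spin above five.

\subsection{Symmetries of the solution}

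Translation invariance is manifest. A rotation or a Galilean boost is a linear map of $x^a$, and we accompany it by the corresponding constant Lorentz transformation generated by $T_{ij}$ or $G_i$. The connection \eqref{general} is built from $Q_a\dd x^a$, $Q_\xi$, $\dd t$, $X$, $\cD$ and functions of $r$, all of which are invariant. So $W$ is Galilean invariant for all $\kappa$, $b$, $u$ and $\mu$.

Next consider the dilatation
\begin{equation}\label{dil}
(r,x^i,t,\xi)\to(\lambda r,\lambda x^i,\lambda^zt,\lambda^{2-z}\xi)\,.
\end{equation}
We accompany it by the Lorentz boost that multiplies a generator of weight $w$ by $\lambda^{(z-1)w}$. Then $Q_a\dd x^a/r$ and $\cD\,\dd r/r$ are invariant, while
\begin{equation}
b(r)X\to\lambda^{2z-2}\,b(\lambda r)X\,,\qquad Q_\xi/r\to\lambda^{z-2}\,Q_\xi/r\,,\qquad\dd t\to\lambda^z\dd t\,.
\end{equation}
Hence, for $b\propto r^{2-2z}$, the dilatation is a symmetry in each of the following cases:
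\begin{equation}\label{cases}
\begin{array}{lll}
\text{(i)}&z\text{ arbitrary}\,,&u=1\,,\quad\mu=0\,,\\[2pt]
\text{(ii)}&z=2-2/s\,,\ s\geq3\,,\quad&u=1\,,\quad\mu\propto q_\xi^{s-1}\,,\\[2pt]
\text{(iii)}&z=2\,,&u\text{ arbitrary}\,,\quad\mu=0\,.
\end{array}
\end{equation}

\subsection{The metric}

By section \ref{sec:defs} we need only the terms of weight at most two:
\begin{equation}
\begin{split}
W^{(0)}&=\frac{Q_a\dd x^a+\cD\,\dd r}{r}\,,\qquad W^{(1)}=\frac{iu_1}{r^2}\,Q_\xi Q_a\dd x^a\,,\\
W^{(2)}&=-\frac{ib}{r}\,[X,Q_a]\,\dd x^a+iX\dd b-\frac{u_2}{r^3}\,Q_\xi^2Q_a\dd x^a\,.
\end{split}
\end{equation}
Let $v$ be a boundary vector. The element $p_v\circ\cD$ has $j=0$. The difference $(P_v-p_v)\circ\cD$ is a spin-3 element odd under $\iota$, so it has $j=1$. For both projectors, therefore,
\begin{equation}\label{PiQ}
\Pi Q_v=p_v+i\kappa\,p_v\circ\cD\,.
\end{equation}
We also need two traces, which are computed in appendix \ref{app:tr}:
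\begin{equation}\label{traces}
\langle p_v\circ\cD,p_v\circ\cD\rangle=-\frac{3(d-1)}{4(d+3)}\,v^2\,,\qquad
\langle X,P_v\circ K_v\rangle=-\frac{3(d-2)}{d+3}\,(v^t)^2\,.
\end{equation}
We will use repeatedly that $\Pi$ is an orthogonal projector and that a trace vanishes unless its argument has $\ad\cD$ charge zero.

\paragraph{Weight zero.} From \eqref{PiQ} and \eqref{traces},
\begin{equation}
g^{(0)}=\frac{\cN\,\dd x\cdot\dd x+\dd r^2}{r^2}\,,\qquad\cN=1+\frac{3(d-1)}{4(d+3)}\,\kappa^2>0\,.
\end{equation}

\paragraph{Weight one.} The coefficient of $\dd t\,\dd r$ is proportional to $\langle\cD,Q_\xi Q_t\rangle$, which vanishes by charge conservation.

\paragraph{Weight two.} By \eqref{forms} this part is proportional to $\dd t^2$, so it suffices to evaluate it on $v$. The square of $\Pi W^{(1)}$ gives $\gamma u_1^2\dd t^2/r^4$, where $\gamma$ is a real constant depending on $d$, $\kappa$ and $\Pi$. We will not need its value. The $u_2$ term has charge $3$, so it is orthogonal to \eqref{PiQ}. What remains is
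\begin{equation}
\frac{2}{r^2}\big\langle\Pi Q_v,\,-ib\,[X,Q_v]\big\rangle=-\frac{2ib}{r^2}\,\big\langle X,[Q_v,\Pi Q_v]\big\rangle\,.
\end{equation}
The terms of order $\kappa^0$ and $\kappa^2$ in the last commutator are odd under the anti-automorphism $T\to-T$. They have even spin and are orthogonal to $X$. In the term of order $\kappa$, charge conservation lets us replace $p_v$ by $K_v/2$, and
\begin{equation}
[P_v\circ\cD,K_v]+[P_v,K_v\circ\cD]=4v^2\cD^2-2\,P_v\circ K_v\,.
\end{equation}
Since $X$ has weight two, $\langle X,\cD^2\rangle=0$. The contribution is thus $-2\kappa b\,\langle X,P_v\circ K_v\rangle/r^2$.

Collecting the three weights, the exact metric of \eqref{general} is
\begin{equation}\label{metric}
g=\frac{\cN\,\dd x\cdot\dd x+\dd r^2}{r^2}+\Big(\beta\kappa\,b(r)+\frac{\gamma u_1^2}{r^2}\Big)\frac{\dd t^2}{r^2}\,,\qquad\beta=\frac{6(d-2)}{d+3}\,.
\end{equation}
The constant $\beta$ is nonzero for every $D\geq4$. For any $\kappa\neq0$ we may therefore choose
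\begin{equation}\label{bchoice}
b(r)=-\frac{1}{\beta\kappa}\Big(\cN\,r^{2-2z}+\frac{\gamma u_1^2}{r^2}\Big)\,.
\end{equation}
After the rescaling $x^a\to x^a/\sqrt{\cN}$, the metric is exactly \eqref{sch}. In each of the cases \eqref{cases} this profile is proportional to $r^{2-2z}$, so the dilatation is preserved along with the Galilean group.

Case (i) is our main result. In $D=4$, for example, it is \eqref{main} with $b=-(\kappa^{-1}+\kappa/4)\,r^{2-2z}$, and it has five spacetime symmetries. Other choices of $b$ give Galilean invariant solutions with an arbitrary $g_{tt}(r)$. These include flows between any two real exponents, still with spins up to five.

\subsection{Non-degeneracy of the frame}

The spin-2 vielbein of \eqref{general} is that of AdS plus terms of positive weight, so it is invertible. The criterion of \cite{LR} is stronger. Write $W=E+\omega$, with $E$ the part of even $j$ and $\omega\in\mathfrak k$. The even part of \eqref{flat} is the torsion constraint $\dd E+\omega\wedge E+E\wedge\omega=0$. The frame is non-degenerate if this constraint determines $\omega$, that is, if
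\begin{equation}\label{deg}
\delta\omega\wedge E+E\wedge\delta\omega=0
\end{equation}
has no nonzero solution with values in $\mathfrak k$. Appendix \ref{app:tor} shows that this holds for AdS.

Suppose that \eqref{deg} has a nonzero solution at some point. Its component of lowest weight solves the same equation with
\begin{equation}
E^{(0)}=\frac{(p_a+i\kappa\,p_a\circ\cD)\,\dd x^a+\cD\,\dd r}{r}\,.
\end{equation}
Restrict $\delta\omega$ to spins below any fixed bound and use the basis $\dd x^a/r$, $\dd r/r$. The equation is then given by a finite matrix whose entries are linear in $\kappa$, with coefficients in $\mathbb Q(i)$. This matrix is injective at $\kappa=0$, so one of its maximal minors is a nonzero polynomial in $\kappa$. Hence the frame is non-degenerate for every transcendental $\kappa$, whatever the value of $z$.

\subsection{Relation with the AdS spacetime}\label{sec:ads}

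Every flat connection is formally pure gauge, so the class of allowed transformations must be specified. We consider those that act by automorphisms of $\cA$ and, together with their inverses, map sections of bounded spin to sections of bounded spin.

On AdS, every element of $\cA$ extends to a solution of $\dd\epsilon+[W,\epsilon]=0$ of bounded spin. This property is preserved by the transformations above and by diffeomorphisms. The solutions of \cite{LP} have it. They are obtained from AdS by $e^{tN}$, and $\ad N$ is locally nilpotent because the commuting operators $\ad P_a$ are.

The connection \eqref{main} with $\kappa\neq0$ does not have it. Along a $\xi$ line the equation is $\pa_\xi\epsilon=-[Q_\xi,\epsilon]/r$, and $[Q_\xi,M^m]=i\kappa m\,M^{m+1}$. If $\epsilon=M$ at one point, then at that point
\begin{equation}
\pa_\xi^m\epsilon=m!\,(-i\kappa/r)^m\,M^{m+1}\,,
\end{equation}
which has spin $m+2$. So \eqref{main} is not equivalent to AdS within this class. The profile $b$, on the other hand, can be changed within it. As in \cite{GGR,LP}, the exponent $z$ of the metric is not invariant under all higher spin gauge transformations.

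\section{Special conformal symmetry at $z=2$}\label{sec:nogo}

At $z=2$ the metric has one further Killing vector,
\begin{equation}
\chi_C=t^2\pa_t-\tfrac12(x^ix^i+r^2)\,\pa_\xi+t\,x^i\pa_i+t\,r\pa_r\,.
\end{equation}
We now show that a solution with invertible spin-2 vielbein and vanishing scalar, for which the whole Schr\"odinger group is a symmetry, has the AdS metric. The organisation by boost weight is adapted from the analysis of supergravity solutions by Kraus and Perlmutter \cite{KrP}.

We do not assume that the connection is flat. After $Z$ is eliminated, the Vasiliev system is a formal series in the Weyl zero-form $C$, and we use only two of its properties \cite{BCIV}. First, it is covariant under diffeomorphisms and local Lorentz transformations. Second, its linearisation about AdS gives the Fronsdal equations, and fixes all other components in terms of the Fronsdal fields and the scalar, up to gauge transformations with parameters of $j\geq1$. These parameters enter algebraically, each one shifting the field with $j$ lower by one.

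\subsection{Invariant tensors}

We use the spin-2 vielbein to convert all Lorentz indices to world indices, and we replace the spin connection by its contorsion. The fields are then the spin-2 metric $g_0$ and a collection of tensors, all of them Schr\"odinger invariant.

Let $\bar g$ be the AdS metric. The Schr\"odinger group acts transitively by isometries of $\bar g$. The stabiliser of the point $x^a=0$, $r=1$ contains the Galilean boosts and $\chi_C+\frac12\pa_\xi$. These act on the tangent space as all the $D-2$ null rotations that fix $\pa_\xi$. In an irreducible Lorentz tensor, a vector annihilated by all these null rotations has the maximal weight, which is the length of the first row of the Young diagram.

Every invariant tensor is thus a finite sum of invariant tensors of weights $w\geq0$, and the part of weight $w$ lies in diagrams with first row $w$. In particular, the invariant symmetric tensors are the polynomials in $\bar g$ and
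\begin{equation}
\tau=\dd t/r^2\,.
\end{equation}
The boost $(t,\xi)\to(\lambda t,\xi/\lambda)$ maps solutions to solutions and multiplies the part of weight $w$ by $\lambda^w$. The field equations therefore hold order by order in the weight.

\subsection{Field equations}

The one-form $\tau$ is dual to the null Killing vector $\pa_\xi$ of $\bar g$. It obeys
\begin{equation}
\nabla_{(\mu}\tau_{\nu)}=0\,,\qquad\Box\tau=d\,\tau\,,\qquad\nabla_\rho\tau_\mu\nabla^\rho\tau_\nu=\tau_\mu\tau_\nu\,.
\end{equation}
The tensors $\tau$, $\tau^2$ and $\bar g\tau\equiv\bar g_{\mu\nu}\tau_\rho+\text{cyclic}$ are divergence free, and their traces $\varphi'$ have vanishing symmetrised gradient. On such fields the Fronsdal operator \cite{Fr} reduces to
\begin{equation}
F(\varphi)=\big[\Box-(s+d-2)(s-2)+s\big]\varphi-2\,\bar g\varphi'\,.
\end{equation}
Using $(\bar g\tau)'=(d+3)\tau$, we find
\begin{equation}\label{F}
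F(\tau)=2d\,\tau\,,\qquad F(\bar g\tau)=-2(d+2)\,\bar g\tau\,,\qquad F(\tau^2)=2(d+2)\,\tau^2\,.
\end{equation}
None of these vanishes.

At weight zero only Lorentz singlets occur. For $D\geq4$ these are the spin-2 vielbein and the scalar. The scalar vanishes by assumption, so the solution at weight zero is AdS.

At weight one the fields obey the linearised equations. The only double traceless symmetric tensors of this weight are $\tau$ and $\bar g\tau$, and \eqref{F} excludes both. The solution is then pure gauge, with parameters in $[s-1,j]$, $j\geq1$. For $s=2$ this means that the contorsion vanishes. For $s\geq3$ the parameters are determined covariantly by the fields, so they are invariant tensors of weight one. Their first row has length $s-1\geq2$, so they vanish. Hence all fields vanish at weight one.

At weight two the equations are therefore linear again. The only possible correction to $g_0$ is a multiple of $\tau^2$, which \eqref{F} excludes. So $g_0=\bar g$.

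Finally, the metric \eqref{metricdef} differs from $g_0$ by terms bilinear in the other fields. These have weight at least four, while a rank two tensor has weight at most two. Thus $g=\bar g$, as claimed.

The assumption on the scalar holds for every vacuum solution. It also holds for every formal perturbation of AdS, since an invariant scalar is constant and its mass $m^2=-2(d-2)$ is nonzero. The result has a simple boundary interpretation. A Schr\"odinger invariant deformation needs an operator of twist $d$ \cite{GSTR,KrP}, whereas all single trace operators of the free vector model have twist $d-2$.

\section{Linearised scalar and dual field theory}

\subsection{Exact solutions}

On a vacuum background the linearised zero-form obeys $\dd C+WC-C\pi(W)=0$, and the scalar is $\Tr C$. Since the trace is non-degenerate, we can trade $C$ for the functional $c(a)=\Tr(aC)$ on $\cA$. The equation becomes
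\begin{equation}\label{ceq}
\dd c(a)=c\big(\pi(W)a\big)-c(aW)\,.
\end{equation}
We solve it with products of two singletons, following the idea of \cite{FF,V04,IS}.

The algebra $\cA$ acts on harmonic polynomials in a $d$-vector $\zeta$ by
\begin{equation}
P_a=-\pa_a\,,\quad\cD=-\zeta\cdot\pa-\nu\,,\quad T_{ab}=\zeta_a\pa_b-\zeta_b\pa_a\,,\quad K_a=2\zeta_a(\zeta\cdot\pa+\nu)-\zeta^2\pa_a\,.
\end{equation}
This module has a Hermitian form with $(1,1)=1$ and $(\psi',a\psi)=(\pi(a^\dagger)\psi',\psi)$. For null $q$ we have $K_q(q\cdot\zeta)^m=2(\nu+m)(q\cdot\zeta)^{m+1}$. For real null $q$ and $q'$ it follows that
\begin{equation}\label{pair}
\big((q'\cdot\zeta)^m,(q\cdot\zeta)^m\big)=\frac{m!\,(-q\cdot q')^m}{2^m(\nu)_m}\,,
\end{equation}
where $(\nu)_m$ is the rising factorial.

If $\psi$ and $\psi'$ both solve $\dd\psi+W\psi=0$, then $c(a)=(\psi',a\psi)$ solves \eqref{ceq}, because $W^\dagger=-W$. For the background \eqref{general} and any real null $q$, a solution is
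\begin{equation}\label{psi}
\psi_q=e^{ik(q)\cdot x}\,e^{-ibX}\sum_{m\geq0}\frac{r^{\nu+m}\,(iq\cdot\zeta)^m}{m!\,h_m}\,,\qquad h_m=\prod_{l=1}^mh(-\nu-l)\,.
\end{equation}
Indeed, the sum is annihilated by $r\pa_r+\cD$ and is an eigenvector of $iQ_a/r$ with eigenvalue $q_a$. The factor $e^{-ibX}$ is well defined, since $X$ acts nilpotently on the polynomials of each degree.

The pairing converges. As $\pi(X^\dagger)=X$, the two exponentials combine to replace $a$ by $e^{ib\ad X}a$. This lies in $\cA$, because the commuting operators $\ad G_i$, and hence $\ad X$, are locally nilpotent. A fixed element of $\cA$ changes the degree by a bounded amount, and its matrix elements between powers of $q\cdot\zeta$ and $q'\cdot\zeta$ grow at most exponentially in $m$. Since $|h_m|\geq1$, the factors $1/m!$ make the series converge for all $r$.

For $a=1$ the profile $b$ drops out, and \eqref{pair} gives the scalar
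\begin{equation}\label{scalar}
\Tr C=r^{d-2}\,e^{i(k(q)-k(q'))\cdot x}\sum_{m\geq0}\frac{\big(-\frac12r^2\,q\cdot q'\big)^m}{m!\,(\nu)_m\prod_{l=1}^m\big[1+\kappa^2(\nu+l-\frac12)^2\big]}\,.
\end{equation}
For $\kappa=0$ and $k=q$ this is the Bessel mode of dimension $d-2$ in AdS. The derivation holds for arbitrary real polynomials $k_a$. With $\kappa=b=0$ and $k_a-q_a\propto\delta_a^t$ it therefore also solves the scalar equation on the backgrounds of \cite{LP}.

\subsection{Boundary theories}

Near the boundary \eqref{scalar} tends to $r^{d-2}\,\bar\phi_{q'}\phi_q$, with $\phi_q=e^{ik(q)\cdot x}$. The bulk modes thus correspond to singlet bilinears of a free field whose momenta lie on the surface $k(q)$, $q^2=0$. From \eqref{k},
\begin{equation}
k^2=2\,q_\xi\,u(q_\xi)\,\mu(q_\xi)\,.
\end{equation}

In case (ii), with $\mu=\frac12\Sigma\,q_\xi^{s-1}$, this is the mass shell of
\begin{equation}
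S=\int\dd^dx\ \bar\phi\,\big[\,2\pa_t\pa_\xi+\pa_i\pa_i+\Sigma\,(-i\pa_\xi)^s\,\big]\phi\,.
\end{equation}
For $s=3$ this is the Galilean bosonic theory proposed in \cite{LP}, up to the phase of the coupling. The action is invariant under \eqref{dil} precisely for $z=2-2/s$, the value found in the bulk. The theory of \cite{LP} therefore has a scaling symmetry with $z=4/3$, and case (ii) gives a background with the same symmetry and the matching metric.

In case (iii) the mass shell is the light cone. The part of $\Phi_3$ that is linear in $u_1$ and independent of $\kappa$ and $b$ is proportional to $\Tr(K_vK_vMP_v)/r^4$. By \eqref{PPKK} this is a nonzero multiple of
\begin{equation}
\frac{\dd t\,(2\,\dd t\,\dd\xi+\dd x^i\dd x^i)}{r^4}\,.
\end{equation}
This is the spin-3 source that \cite{LP} associated with their Schr\"odinger invariant action and did not find among their solutions. Case (iii) realises it with Galilean and scale invariance. By section \ref{sec:nogo}, the special conformal symmetry of that action cannot also be a spacetime symmetry of the bulk solution.

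\section{Discussion}

We have shown that the Vasiliev theory contains the Schr\"odinger metric for every real $z$ and every $D\geq4$. The supporting fields preserve all of its isometries for $z\neq1,2$, and all but one for $z=2$. In $D=4$ the solutions apply to either parity invariant theory, since they have $B=0$. They use odd spins, so they belong to the non-minimal theories.

Several questions remain. The obstruction of section \ref{sec:nogo} concerns symmetries of the master fields. It does not exclude solutions with a finite constant scalar, or solutions whose composite fields $\Phi_s$ have more Killing vectors than the connection has symmetries. The comparison in section 5 matches symmetries and linearised modes, and we have not computed correlation functions. Finally, section \ref{sec:ads} shows that $z$ acquires an invariant meaning only once boundary conditions restrict the gauge transformations. It would be interesting to formulate such conditions and to find their charges.

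\appendix

\section{Traces}\label{app:tr}

Contracting the second relation in \eqref{ideal} with $V-R$ and $V+R$ gives $P_a\circ K^a=-2(\cD^2+\nu)$. Together with $[P_a,K^a]=2d\,\cD$, this yields
\begin{equation}
K^aP_a=f(\cD)\,,\qquad P_aK^a=f(-\cD)\,,\qquad f(\cD)=-2(\cD+1)(\cD+\nu)\,.
\end{equation}
Let $m_k=\Tr\cD^k$ and $\hat\cD=\cD+\frac12$. The odd moments vanish, since $\Tr$ is $\pi$ invariant. Cyclicity gives
\begin{equation}
\Tr\big[f(-\cD)(\cD-\tfrac12)^k\big]=\Tr\big[K^a(\cD-\tfrac12)^kP_a\big]=\Tr\big[f(\cD)\,\hat\cD^k\big]\,.
\end{equation}
By $\pi$ invariance the left side equals $(-1)^k$ times the right side. So $\Tr[f(\cD)\hat\cD^k]=0$ for odd $k$. The cases $k=1$ and $k=3$ give
\begin{equation}
m_2=-\frac{d-2}{2(d+1)}\,,\qquad m_4=-\frac{2d-3}{d+3}\,m_2\,,
\end{equation}
and hence
\begin{equation}\label{fmom}
\Tr f(\cD)=2d\,m_2\,,\qquad\Tr\big[f(\cD)\,\hat\cD^2\big]=-\frac{3d(d-1)}{2(d+3)}\,m_2\,.
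\end{equation}
We have $P_a\circ\cD=P_a\hat\cD$ and $K_a\circ\cD=\hat\cD K_a$. Boundary Lorentz invariance then gives
\begin{equation}
\langle p_v\circ\cD,p_v\circ\cD\rangle=\tfrac12\langle K_v\circ\cD,P_v\circ\cD\rangle=\frac{v^2}{2d\,m_2}\Tr\big[f(\cD)\,\hat\cD^2\big]\,,
\end{equation}
which is the first formula in \eqref{traces}.

Next, $P_aP^a=K_aK^a=0$ by \eqref{ideal}. So $\Tr(P_aP_bK_cK_e)$ is a multiple of the projector on traceless symmetric tensors, whose trace is $(d+2)(d-1)/2$. Using $f(\cD+1)=-2\big[\hat\cD^2+(\nu+2)\hat\cD+\frac34(d-1)\big]$ and \eqref{fmom}, the full contraction is
\begin{equation}
\Tr(K^bK^aP_aP_b)=\Tr\big[f(\cD)f(\cD+1)\big]=-\frac{3d(d-1)(d+2)}{d+3}\,m_2\,.
\end{equation}
Therefore
\begin{equation}\label{PPKK}
\Tr(P_aP_bK_cK_e)=-\frac{6d}{d+3}\,m_2\Big(\frac{\eta_{ac}\eta_{be}+\eta_{ae}\eta_{bc}}{2}-\frac{\eta_{ab}\eta_{ce}}{d}\Big)\,,
\end{equation}
in agreement with the bilinear form of \cite{JM}.

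Finally, $X=K_\xi P_\xi$ is orthogonal to the spin-2 element $[P_v,K_v]$. Hence
\begin{equation}
\langle X,P_v\circ K_v\rangle=\frac{\Tr(P_\xi P_vK_vK_\xi)}{m_2}=-\frac{6d}{d+3}\Big(\frac12-\frac1d\Big)(v^t)^2\,,
\end{equation}
which is the second formula in \eqref{traces}.

\section{The torsion constraint on AdS}\label{app:tor}

Let $E=e^Ap_A$, and let $\delta\omega=e^Aw_A$ solve \eqref{deg}. Taking a second graded commutator with $E$ and using $[p_A,p_B]=T_{AB}$ gives
\begin{equation}
T_{AB}w_C+T_{BC}w_A+T_{CA}w_B=0\,,
\end{equation}
where $T_{AB}$ acts in the adjoint representation. This equation holds separately in each Lorentz representation $[m,j]$, with $m=s-1$ and $j$ odd. Contracting with $T^{AB}$ and using $[T^{AB},T_{BC}]=(D-2)\,T^A{}_C$, we obtain
\begin{equation}\label{Meq}
\big[\cM(\cM-D+2)-c_2\big]w=0\,,\qquad(\cM w)_A=T_A{}^Bw_B\,.
\end{equation}
Here $c_2=m(m+D-2)+j(j+D-4)$ is the Casimir of $[m,j]$.

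The operator $\cM$ is a difference of Casimirs, so it is constant on each irreducible component of the product of a vector with $[m,j]$. Let the row lengths be $(l_1,l_2,l_3)=(m,j,0)$. Then $\cM=n-1-l_n$ if a cell is added to row $n$, and $\cM=l_n+D-1-n$ if a cell is removed from it. In both cases
\begin{equation}
\cM(\cM-D+2)=(l_n-n+1)(l_n-n+D-1)\,.
\end{equation}
For $n=1,2,3$ respectively, $c_2$ exceeds this value by
\begin{equation}
j(j+D-4)\,,\qquad m(m+D-2)+D-3\,,\qquad c_2+2(D-4)\,.
\end{equation}
All three are positive for $j\geq1$ and $D\geq4$. Hence \eqref{Meq} implies $w=0$.

\end{document}
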